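\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{A formulation with logarithmically many Grassmann fields for an
electron in a quenched disorder potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Green functions (GF) of a disordered tight--binding system are written as
a finite Grassmann integral with a local action and with normalization exactly
one. For hopping scale $W$, broadening $\eta$ and accuracy $\varepsilon/W$,
the potential at a site couples to only
$\log_2(W/\eta)+\log_2\ln(18W/\eta\varepsilon)+O(1)$ bilinears. The error bound
holds for every realization, uniformly in the volume and in the strength of
the disorder. Among formulations valid for all real potentials, this number is
optimal up to an additive constant. Every Grassmann formulation with linear
coupling to the potential, such as the many--frequency--technique, needs a
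number of fields per site at least of order $W/\eta$.
\end{abstract}

\section{Introduction}

Disorder averages of the Green functions (GF) of noninteracting electrons can
be taken inside a functional integral if that integral has no random
normalizing denominator. Each known way of removing the denominator has a
price. Replicas \cite{Edwards} need a continuation in the number of fields.
Supersymmetry \cite{Efetov} is exact, but its commuting fields have infinitely
many states on each site. The Keldysh method \cite{Keldysh} and the method of
Aronov and Ioselevich \cite{Aronov} use Grassmann fields only, but need new
fields for every time slice. Weller, Stefani and Souleiman \cite{Weller}
developed the latter method into a many--frequency--technique, in which an
auxiliary bosonic field collects all frequencies except the external one.
Their measure still contains a sum over the whole frequency lattice. Its
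normalization and its GF become correct in the limits of vanishing time step
and infinite time interval, and no error bound for the GF is given.

Closest to the present work are the truncations of the supersymmetric network
model of the quantum Hall transition \cite{Marston,Ikhlef,Couvreur}. They keep
the normalization exact with finitely many states per link, and their approach
to the full model has been studied numerically. We know of no error bound for
such a truncation that holds for each realization and uniformly in the volume.
Rigorous bounds for boson cutoffs like those of \cite{Tong} concern Hermitian
many--body Hamiltonians, which is a different setting.

Here we give a finite formulation with such a bound, and we determine how many
fields are needed. With $W$ the hopping scale and $\eta$ the broadening, the
number of fields per site drops from order $W/\eta$ to order $\log(W/\eta)$.
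The fields are labelled by the binary digits of an occupation number, and only
the external frequency occurs. Section 2 states the representation and
performs the average for an arbitrary distribution of the potential. In
Section 2.1 we construct the interaction and prove that the normalization is
one. Section 2.2 contains the main estimate: the occupation cutoff is an
average over complex link factors with a \emph{positive} weight, and its error
is therefore exponentially small in any volume. Matching lower bounds are
proved in Section 2.3. Section 2.4 treats the conductance at $\eta=+0$.

Several ingredients are borrowed. The network is a damped variant of those of
Gnutzmann and Smilansky \cite{Gnutzmann} and Childs \cite{Childs}. Closed
loops cancel as in \cite{McKane}, and the cutoff is that of
\cite{Marston,Ikhlef,Couvreur}. Binary coding of boson numbers is used in
\cite{Jeckelmann}, and coding of graded indices by Grassmann monomials is
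standard for tensor networks \cite{Kong}. The positive kernel goes back to
Schur and Szeg\H{o} \cite{Schur}.

Our formulation also has a price. It is restricted to lattice Hamiltonians,
and its local interaction is not quartic: for bounded coordination number it
has a number of terms polynomial in $W/\eta$. We do not derive a sigma model.

\section{Binary--field--technique}

On a finite set $\Lambda$ of sites let $H=h+v$, where $h$ is a nonrandom
Hermitian matrix and $v$ is a real diagonal potential. Spin or orbital states
are counted as sites. Let $W>0$ be an upper bound for
$\sum_{y\ne x}|h_{xy}|$. By a nonrandom shift of $v$ we choose the diagonal
elements $h_{xx}\ge0$ such that
\begin{equation}\label{W}
\sum_y|h_{xy}|=W\quad\mbox{for all }x\;;
\end{equation}
then $\|h\|\le W$. The retarded and advanced GF ($\alpha=+1,-1$) are
\begin{equation}\label{G}
G_\alpha=\big[E-H+i\alpha(\eta+\Gamma/2)\big]^{-1}\;,\qquad 0<\eta\le W\;.
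\end{equation}
The nonrandom diagonal matrix $\Gamma\ge0$ describes contacts and may be zero.
We define
\begin{equation}\label{u}
\sinh2\kappa=\frac{\eta}{W}\;,\quad \Omega=W\cosh2\kappa\;,\quad
u_x=\frac{\Omega-\Gamma_x/2-i\alpha(v_x-E)}{\Omega+\Gamma_x/2+i\alpha(v_x-E)}\;.
\end{equation}
Thus $|u_x|\le1$ and $u_x\ne-1$. Concavity of arsinh gives
$0.44\,\eta/W\le\kappa\le0.441$.

Each site $x$ is given a hopping port $e=(x,y)$ for every $y$ with
$h_{xy}\ne0$ (including $y=x$ if $h_{xx}\neq 0$), and one impurity port
$e=(x,*)$. Every port $e$ has a partner $\bar e$, an amplitude $b_e$ and a
coupling $\Pi_{ex}$ to its site:
\begin{equation}\label{ports}
\begin{array}{llll}
e=(x,y): & \bar e=(y,x)\;, & b_e=-i\alpha\, e^{-2\kappa}\,h_{xy}/|h_{xy}|\;, &
\Pi_{ex}=\sqrt{|h_{xy}|/2W}\;,\\[1mm]
e=(x,*): & \bar e=e\;, & b_e=u_x\;, & \Pi_{ex}=1/\sqrt2\;.
\end{array}
\end{equation}
All other elements of $\Pi$ vanish, so that $\Pi^\dagger\Pi=1$ by (\ref{W}).
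On the space of ports we introduce the matrices $B_{ef}=b_e\delta_{f\bar e}$
and $\tau=2\Pi\Pi^\dagger-1$. The reflection $\tau$ connects only ports of the
same site. The GF has the expansion
\begin{equation}\label{X}
G_\alpha=-\frac{i\alpha}{\Omega}\Big(\frac12+X\Big)\;,\qquad
X=\sum_{t\ge1}X_t\;,\qquad X_t=\Pi^\dagger B(\tau B)^{t-1}\Pi\;,
\end{equation}
with
\begin{equation}\label{Xt}
\|X_t\|\le\|B(\tau B)^{t-1}\|\le e^{-\kappa(t-1)}\;.
\end{equation}

To obtain (\ref{Xt}), write $B=\Delta B'\Delta$, where the diagonal matrix
$\Delta$ equals $e^{-\kappa}$ on the hopping ports and $1$ on the impurity
ports. Then $\|B'\|\le1$. With the unit vector $p_y=\sqrt{|h_{xy}|/W}$, the
block of $\Delta\tau\Delta$ at $x$ is
\[
\begin{pmatrix} e^{-2\kappa}(pp^\dagger-1) & e^{-\kappa}p\\
e^{-\kappa}p^\dagger & 0\end{pmatrix}\;.
\]
This matrix is Hermitian, and its eigenvalues are among $\pm e^{-\kappa}$ and
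$-e^{-2\kappa}$. Hence $\|\Delta\tau\Delta\|=e^{-\kappa}$, and (\ref{Xt})
follows. Only the moduli $|b_e|$ were used, so (\ref{Xt}) remains true if the
$b_e$ are multiplied by arbitrary phases.

To obtain (\ref{X}), let $Y=\Pi^\dagger B(1+B)^{-1}\Pi$. On the hopping ports
$B=-i\alpha e^{-2\kappa}\sigma$ with $\sigma^2=1$, so that
$(1-B)(1+B)^{-1}=(\eta+i\alpha W\sigma)/\Omega$ there. Moreover
$\Pi^\dagger\sigma\Pi=h/2W$. Together with (\ref{u}) this gives
\[
2\Omega(1-2Y)=2\Omega\,\Pi^\dagger\frac{1-B}{1+B}\,\Pi
=\eta+\Gamma/2+i\alpha(H-E)=-i\alpha\,G_\alpha^{-1}\;.
\]
The resolvent identity for $1-\tau B=(1+B)-2\Pi\Pi^\dagger B$ gives
$X=Y+2YX$. Therefore $(1-2Y)(1+2X)=1$, which is (\ref{X}).

Now fix $N=2^m$ with $m\ge1$. To every port we attach Grassmann fields
$\psi_{el},\psi^+_{el}$ and $\chi_{el},\chi^+_{el}$ with $l=0,\dots,m$. A site
with $z$ neighbours thus carries at most $2(z+2)(m+1)$ pairs of fields. With
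commuting sources $J_x,J_x^+$ the action is
\begin{equation}\label{S}
S=\sum_{e}\sum_{l=0}^m\Big[\psi^+_{el}\psi_{el}+\chi^+_{el}\chi_{el}
-b_e^{\,\nu_l}\,\psi^+_{el}\chi_{\bar e l}\Big]+\sum_xU_x\;,
\end{equation}
where $\nu_0=0$ (with $b_e^0=1$) and $\nu_l=2^{l-1}$ for $l\ge1$. The
interaction $U_x$ is defined in (\ref{U}) below. It is an even polynomial in
the fields $\psi,\chi^+$ of the site $x$ and contains the sources at $x$. It
does not depend on $v,E,\eta,\Gamma$ or $\alpha$. We put
\begin{equation}\label{Z}
Z(J)=\int{\cal D}\psi^+{\cal D}\psi\,{\cal D}\chi^+{\cal D}\chi\;e^{-S}\;,\qquad
G^{(N)}_{\alpha;xy}=-\frac{i\alpha}{\Omega}\,
\frac{\partial^2Z}{\partial J_x^+\partial J_y}\Big|_{J=J^+=0}\;,
\end{equation}
with the convention $\int d\psi^+d\psi\,e^{-\psi^+\psi}=1$ for each pair.

Our main result is that, \emph{for every $\Lambda$, $h$, $E$ and every real
potential $v$,}
\begin{align}
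Z(0)&=1 &&\mbox{for all }N=2^m\;,\label{one}\\
\|G_\alpha-G_\alpha^{(N)}\|&\le\frac{18}{\eta}\,e^{-\kappa N/2}
&&\mbox{if }\kappa N\ge2\ln(2N)\;.\label{err}
\end{align}
\emph{In particular, for $0<\varepsilon\le1$ the error is at most
$\varepsilon/W$ if}
\begin{equation}\label{m}
m=\Big\lceil\log_2\Big(\frac{10W}{\eta}\,\ln\frac{18W}{\eta\varepsilon}\Big)
\Big\rceil\;.
\end{equation}
These statements are proved in Sections 2.1 and 2.2.

For a product of $k$ GF we take $k$ copies of the fields and sources, with
energies $E_j$ and signs $\alpha_j$. Since $\|G_\alpha\|\le1/\eta$, the choice
(\ref{m}) reproduces a product of $k$ matrix elements within
$k(2/\eta)^{k-1}\varepsilon/W$. The same bound holds after averaging over any
distribution of $v$, correlated or not. No moments of $v$ need exist, because
$e^{-S}$ is a polynomial in the bounded quantities $u_{jx}$.

The potential enters the action only through $m$ bilinears per site and copy:
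\begin{equation}\label{coupling}
S=S^{(0)}-\sum_{x}\sum_{j=1}^k\sum_{l=1}^m u_{jx}^{\,2^{l-1}}\rho_{jxl}\;,\qquad
\rho_{jxl}=\psi^+_{j(x,*)l}\,\chi_{j(x,*)l}\;,
\end{equation}
where $S^{(0)}$ is nonrandom. The $\rho$ commute and have square zero. Let
$d_l(n)\in\{0,1\}$ be the binary digits of $n=\sum_{l=1}^md_l(n)2^{l-1}$. For
independent $v_x$ the average of $e^{-S}$ is then $e^{-S_{eff}}$ with the local
action
\begin{equation}\label{Seff}
S_{eff}=S^{(0)}-\sum_x\ln\Bigg[\sum_{n_1,\dots,n_k=0}^{N-1}
\Big\langle\prod_{j}u_{jx}^{\,n_j}\Big\rangle_v\;
\prod_{j}\prod_{l=1}^m\rho_{jxl}^{\,d_l(n_j)}\Bigg]\;.
\end{equation}
The bracket has constant term one, so its logarithm is a finite sum.

\subsection{Introduction of the interaction $U$}

For bookkeeping we assign to each port commuting symbols $a_e,a^+_e$ and
anticommuting symbols $\theta_e,\theta^+_e$. They will not appear in the
action. For each site we form the power series
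\begin{equation}\label{Phi}
\Phi_x=\exp\Big[\sum_{e,f}\tau_{ef}\,(a^+_ea_f+\theta^+_e\theta_f)
+\sum_e\Pi_{ex}(J^+_xa_e+a^+_eJ_x)+\tfrac12J^+_xJ_x\Big]\;,
\end{equation}
where $e,f$ run over the ports of $x$.

Every monomial is a product of incoming factors $a_e^{n-s}\theta_e^s$ and
outgoing factors $(a^+_e)^{n-s}(\theta^+_e)^s$, one of each kind for each
port, with $s\in\{0,1\}$ and $n\ge s$. For $n<N$ let $d_1,\dots,d_m$ be the
binary digits of $n$, and let $d_0\in\{0,1\}$ be equal to $s+d_1+\dots+d_m$
modulo 2. We substitute
\begin{equation}\label{code}
\begin{aligned}
a_e^{n-s}\theta_e^s&\;\longmapsto\;
\sqrt{(n-s)!}\;\,\psi_{e0}^{d_0}\psi_{e1}^{d_1}\cdots\psi_{em}^{d_m}\;,\\
(a^+_e)^{n-s}(\theta^+_e)^s&\;\longmapsto\;
\sqrt{(n-s)!}\;\,(\chi^+_{em})^{d_m}\cdots(\chi^+_{e1})^{d_1}(\chi^+_{e0})^{d_0}\;,
\end{aligned}
\end{equation}
and replace factors with $n\ge N$ by zero. Let ${\cal E}$ be the linear map
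which makes these substitutions factor by factor. By the choice of $d_0$ every
factor keeps its Grassmann parity $s$. Hence ${\cal E}$ does not depend on the
order in which the factors are written.

The element ${\cal E}\Phi_x$ is an even polynomial with constant term
$\exp(J_x^+J_x/2)$, so we can define
\begin{equation}\label{U}
U_x=-\ln{\cal E}\Phi_x\;.
\end{equation}
Different sites contain different symbols. Therefore
$\exp(-\sum_xU_x)={\cal E}\prod_x\Phi_x$.

To evaluate $Z$, we regard all $b_e$ as independent variables. The bilinear
part of (\ref{S}) splits into blocks, one for each $(e,l)$, acting on
$(\psi_{el},\chi_{\bar el})$ by the triangular matrix
\[
\begin{pmatrix}1&-b_e^{\nu_l}\\0&1\end{pmatrix}\;.
\]
It thus defines a normalized Gaussian average $\langle\cdots\rangle_0$. The
only contractions among the fields $\psi,\chi^+$ are
$\langle\psi_{el}\chi^+_{\bar el}\rangle_0=b_e^{\nu_l}$. Different pairs
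$(n,s)$ have different digits $d_0,\dots,d_m$, and the reversed order in the
second line of (\ref{code}) prevents any sign. Since $\sum_ld_l\nu_l=n$, we get
\begin{equation}\label{pair}
\Big\langle{\cal E}\Big[a_e^{n-s}\theta_e^s\,
(a^+_{\bar e})^{n'-s'}(\theta^+_{\bar e})^{s'}\Big]\Big\rangle_0
=\delta_{nn'}\delta_{ss'}\,(n-s)!\;b_e^{\,n}\qquad(n<N)\;,
\end{equation}
and zero for $n\ge N$.

Let $[\cdots]_b$ denote the average of the symbols by Wick's rule, with the
contractions $[a_ea^+_f]_b=[\theta_e\theta^+_f]_b=B_{ef}$. On the monomial in
(\ref{pair}) it gives the same right--hand side, but for all $n$. Both
averages factorize over $e$ when a general monomial is ordered into such
pairs. Consequently
\begin{equation}\label{PN}
Z(J)=P_N\Big[\prod_x\Phi_x\Big]_b\;,
\end{equation}
where $P_N$ deletes from a power series in the $b_e$ all terms in which some
$b_e$ has an exponent $\ge N$. No question of convergence arises here. The
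exponents of the $b_e$ fix the degree in the symbols, so each coefficient is a
finite sum.

The Wick average in (\ref{PN}) is Gaussian. The closed loops of $a$ give
$1/\det(1-\tau B)$, those of $\theta$ give $\det(1-\tau B)$, and the open lines
between sources give the series $X$ of (\ref{X}). Hence
\begin{equation}\label{ZJ}
Z(J)=P_N\exp\Big[\sum_{x,y}J^+_x\Big(\frac12+X\Big)_{xy}J_y\Big]\;.
\end{equation}
Because $P_N1=1$, this proves (\ref{one}). Differentiation gives
\begin{equation}\label{GN}
G_\alpha^{(N)}=-\frac{i\alpha}{\Omega}\Big(\frac12+\sum_{t\ge1}P_NX_t\Big)\;.
\end{equation}
So $G^{(N)}_\alpha$ is the sum over those paths which use each amplitude $b_e$
fewer than $N$ times.

\subsection{Estimate of the cutoff error}

The omitted paths cannot be estimated one by one, since for small $\eta$ the
sum of their moduli in general diverges. We use instead the kernel
\begin{equation}\label{K}
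K(\varphi)=\sum_{|n|<N}r^{-|n|}e^{in\varphi}\;,\qquad r=(2N)^{1/N}\;.
\end{equation}
It is nonnegative (see the Appendix), so that $K(\varphi)\,d\varphi/2\pi$ is a
probability measure. For $n\ge0$ the mean of $(re^{i\varphi})^n$ in this
measure is one if $n<N$, and zero otherwise. The matrix $X_t$ is a homogeneous
polynomial of degree $t$ in the $b_e$. With an independent angle for each port
we therefore have the identity
\begin{equation}\label{avg}
P_NX_t=r^{\,t}\int\prod_e\frac{K(\varphi_e)\,d\varphi_e}{2\pi}\;
X_t\big(\{b_ee^{i\varphi_e}\}\big)\;.
\end{equation}
The integrand obeys (\ref{Xt}) for all angles. The measure is positive and has
total mass one, whatever the number of ports. Thus
\begin{equation}\label{PX}
\|P_NX_t\|\le r^{\,t}e^{-\kappa(t-1)}\;.
\end{equation}

For $t<N$ we have $P_NX_t=X_t$. The condition in (\ref{err}) means
$r\le e^{\kappa/2}$. Subtracting (\ref{GN}) from (\ref{X}), we find
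\begin{equation}\label{sum}
\|G_\alpha-G^{(N)}_\alpha\|\le\frac1\Omega\sum_{t\ge N}(1+r^{\,t})\,e^{-\kappa(t-1)}
\le\frac{2e^{\kappa}}{W}\,\frac{e^{-\kappa N/2}}{1-e^{-\kappa/2}}\;.
\end{equation}
Here $e^\kappa\le1.56$, $(1-e^{-\kappa/2})^{-1}\le1+2/\kappa\le2.45/\kappa$ and
$\kappa W\ge0.44\,\eta$. This proves (\ref{err}).

The elements $(X_t)_{xy}$ vanish identically in the $b_e$ when $t$ is less
than the hopping distance $d(x,y)$. For a single matrix element, $N$ in the
exponent of (\ref{err}) may therefore be replaced by $\max\{N,d(x,y)\}$. On a
lattice of fixed dimension, sums over $y$ such as those in the Kubo formula
are then also controlled uniformly in the volume.

It remains to check (\ref{m}). Put $\ell=\ln(18W/\eta\varepsilon)$. Then
(\ref{m}) gives $\kappa N\ge4.4\,\ell$. The inequality
$\ln y\le y/c+\ln c-1$, with $y=2N$ and $c=8/\kappa$, yields
\[
2\ln(2N)\le\frac{\kappa N}{2}+2\ln\frac{6.7\,W}{\eta}
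\le\frac{\kappa N}{2}+2\ell\le\kappa N\;.
\]
So (\ref{err}) applies, and the error is at most
$18e^{-\ell}/\eta=\varepsilon/W$.

\subsection{Lower bounds for the number of fields}

Let $\Gamma=0$, $\alpha=+1$ and $0<\varepsilon\le1$, and fix a site $x$. We
consider measurable approximations to $G_{xx}$ of the form
\begin{equation}\label{F}
F(v)={\cal L}\big[f(v_x)\big]\;.
\end{equation}
Here $f(v_x)$ is the factor of the integrand which contains $v_x$, and its
values span a space of dimension $D$. The functional ${\cal L}$ is linear and
independent of $v_x$. It includes the rest of the integrand, all integrations
and all source derivatives, and it may depend on the other potentials in any
way. This linearity is what permits averaging under the integral. If $f$
contains $M$ Grassmann variables and no other fields, then $D\le2^M$. There
are two bounds.

\emph{Arbitrary coupling. Suppose that $x$ has a neighbour $y\ne x$ with
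$w=|h_{xy}|\ge\eta$. If $|F-G_{xx}|\le\varepsilon/W$ for all real $v$, then}
\begin{equation}\label{low1}
D+1\ge\frac{w}{8\eta}\,\ln\frac{W}{16\,\eta\varepsilon}\;.
\end{equation}

\emph{Linear coupling. Suppose that $f=\exp(v_xC)$, where $C$ is a bilinear
form in $M$ Grassmann variables. If $|F-G_{xx}|\le\varepsilon/W$ whenever all
potentials lie in $[E-3W,E+3W]$, then}
\begin{equation}\label{low2}
\frac M2+1\ge\frac{4W}{5\eta}\,\ln\frac1{2\varepsilon}\;.
\end{equation}

Our coupling (\ref{coupling}) has $D=N$ for one GF, and (\ref{m}) gives
$N\le20(W/\eta)\ln(18W/\eta\varepsilon)$. At fixed $W/w$ and small $\eta$ this
agrees with (\ref{low1}) up to a constant factor, including the logarithm. A
coupling to $m'$ products of two Grassmann variables, with arbitrary functions
of $v_x$ as coefficients, has $D\le2^{m'}$. Hence $m'\ge m-O(1)$, with a
constant depending only on $W/w$. Likewise $M\ge m-O(1)$ for any coupling. For
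bounded coordination number our total number of fields per site is thus
optimal up to a constant factor.

The bound (\ref{low2}) applies to the action which is averaged in
\cite{Weller}, where $M/2$ is the number of frequencies. It also applies to
the Keldysh and Aronov--Ioselevich actions with linear coupling on any finite
time grid. No choice of the frequencies or of the grid can remove the factor
$W/\eta$.

To prove (\ref{low1}), we set all potentials other than $v_x,v_y$ equal to
$\lambda$ and let $\lambda\to\infty$. The other sites add a self--energy of
norm $O(1/\lambda)$ to the block $\{x,y\}$. The resolvent of this block has
norm at most $1/\eta$, with or without the self--energy. Hence $G_{xx}$ tends,
uniformly in $v_x,v_y$, to the GF $G^{\rm d}_{xx}$ of the isolated pair. Put
\[
\Omega_0=\sqrt{w^2+\eta^2}\;,\quad q=\frac{\Omega_0-\eta}{\Omega_0+\eta}\;,\quad
\zeta=\frac{\Omega_0-i(v_x+h_{xx}-E)}{\Omega_0+i(v_x+h_{xx}-E)}\;,
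\]
and define $\zeta'$ in the same way for $y$. Then $w^2=q(\Omega_0+\eta)^2$ and
\[
\eta+i(v_x+h_{xx}-E)=(\Omega_0+\eta)\,\frac{1-q\zeta}{1+\zeta}\;.
\]
Inversion of the $2\times2$ matrix gives
\begin{equation}\label{dimer}
iG^{\rm d}_{xx}=\frac{(1+\zeta)(1-q\zeta')}{2\Omega_0\,(1+q\zeta\zeta')}
=\sum_{j,j'\ge0}c_{jj'}\,\zeta^j\zeta'^{\,j'}\;.
\end{equation}
The coefficients vanish for $|j-j'|>1$, and $c_{jj}=(-q)^j/\Omega_0$ for
$j\ge1$. The submatrix with $j,j'=2,4,6,\dots$ is therefore diagonal, with
elements $q^{2l}/\Omega_0$, $l\ge1$.

As $v_x,v_y$ run over the real axis, $\zeta,\zeta'$ cover the unit circle
except for one point. By (\ref{F}), $F$ is a sum of $D$ products of a function
of $\zeta$ and a function of $\zeta'$. These functions may be taken bounded
and measurable, since $F$ is. The matrix of Fourier coefficients of $F$, and
each of its submatrices, has therefore rank at most $D$. By the
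Schmidt--Eckart--Young theorem, the squared Hilbert--Schmidt distance of a
matrix from the matrices of rank at most $D$ is the sum of its squared
singular values without the $D$ largest. Parseval's identity now gives, for
$\lambda\to\infty$,
\begin{equation}\label{EY}
\frac{\varepsilon^2}{W^2}\ge\sum_{l>D}\frac{q^{4l}}{\Omega_0^2}
=\frac{q^{4(D+1)}}{\Omega_0^2(1-q^4)}
\ge\frac{e^{-8\eta(D+1)/w}}{16\,w\eta}\;.
\end{equation}
We used $q=e^{-2\,{\rm arsinh}(\eta/w)}\ge e^{-2\eta/w}$ and
$\Omega_0^2\le2w^2$. Since $w\le W$ and $\varepsilon\le1$, (\ref{low1})
follows.

To prove (\ref{low2}), we set all potentials other than $v_x$ equal to $E+3W$.
The spectrum of the system without the site $x$ then has distance at least
$2W$ from $E$. Thus $G_{xx}=1/(\xi-v_x)$ with $\xi=E+i\eta-h_{xx}-\Sigma$,
where the self--energy satisfies $|\Sigma|\le W/2$ and
$0\le-{\rm Im}\,\Sigma\le\eta/4$. We write ${\rm Im}\,\xi=W\sinh\beta$, so that
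$0<\beta\le5\eta/4W$ and $\cosh\beta<2$. The values
$v_x={\rm Re}\,\xi+W\cos\varphi$ lie in the allowed interval. For them we have
the classical Chebyshev expansion of a simple pole,
\begin{equation}\label{cheb}
G_{xx}=\frac1{W(i\sinh\beta-\cos\varphi)}
=\frac1{iW\cosh\beta}\sum_{j=-\infty}^{\infty}(-ie^{-\beta})^{|j|}e^{ij\varphi}\;.
\end{equation}
On the other hand, $F$ is a polynomial in $v_x$ of degree at most $M/2$. Its
Fourier coefficient with $j=\lfloor M/2\rfloor+1$ vanishes. Comparing this
coefficient with (\ref{cheb}), we get
$\varepsilon\ge\frac12e^{-\beta(M/2+1)}$, which gives (\ref{low2}).

\subsection{The limit $\eta\to+0$}

For an open sample the limit $\eta\to+0$ can be controlled as well. Let
$\Gamma=\Gamma_1+\Gamma_2$ describe two contacts on disjoint sets of sites,
and let the $v_x$ be independent with densities bounded by $p_0$. The
dimensionless conductance is ${\cal T}(+0)$, where
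${\cal T}(\eta)={\rm Tr}(\Gamma_1G_+\Gamma_2G_-)$. \emph{For fixed $W$, $p_0$
and $\|\Gamma\|$, and for $0<\delta\le1/2$, the action (\ref{Seff}) with $k=2$
gives $\langle{\cal T}(+0)\rangle_v$ within $\delta$ with}
\begin{equation}\label{cond}
m=O\big(\ln(|\Lambda|/\delta)\big)\;.
\end{equation}

Indeed, consider ${\cal S}(\eta)=1-i\Gamma^{1/2}G_+\Gamma^{1/2}$. The identity
\begin{equation}\label{ward}
i(G_+-G_-)=G_-(2\eta+\Gamma)G_+=G_+(2\eta+\Gamma)G_-
\end{equation}
shows that $\|{\cal S}\|\le1$. The quantity ${\cal T}$ is the squared
Hilbert--Schmidt norm $\|\cdot\|_2^2$ of an off--diagonal block of ${\cal S}$.
It is a bounded rational function of $\eta>0$, so ${\cal T}(+0)$ exists.

Let $\phi$ be the image of a unit vector under $G_+$. Then (\ref{ward}) gives
$\|\Gamma^{1/2}\phi\|^2\le2\|\phi\|-2\eta\|\phi\|^2\le1/2\eta$, that is
$\|\Gamma^{1/2}G_+\|^2\le1/2\eta$. It also gives
\[
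\big\langle\|G_+\Gamma^{1/2}\|_2^2\big\rangle_v
\le-2\sum_x\langle{\rm Im}\,G_{+;xx}\rangle_v\le2\pi p_0|\Lambda|\;.
\]
The last step is Wegner's estimate \cite{Wegner}: $G_{+;xx}=1/(\xi-v_x)$ with
$\xi$ independent of $v_x$ and ${\rm Im}\,\xi>0$, so the integral of
$-{\rm Im}\,G_{+;xx}$ over $v_x$ equals $\pi$. For $0<\eta'<\eta$ we insert both
bounds into $G_+(\eta)-G_+(\eta')=-i(\eta-\eta')G_+(\eta)G_+(\eta')$ and obtain
\[
\big\langle\|{\cal S}(\eta)-{\cal S}(\eta')\|_2^2\big\rangle_v
\le\pi p_0|\Lambda|\,\eta\;.
\]
Further, $|{\cal T}(\eta)-{\cal T}(\eta')|\le
2|\Lambda|^{1/2}\|{\cal S}(\eta)-{\cal S}(\eta')\|_2$. The Schwarz inequality
and bounded convergence for $\eta'\to+0$ yield
\begin{equation}\label{eta0}
\big|\langle{\cal T}(\eta)\rangle_v-\langle{\cal T}(+0)\rangle_v\big|
\le2|\Lambda|\sqrt{\pi p_0\eta}\;.
\end{equation}
This is at most $\delta/2$ for
$\eta=\min\{W,\;\delta^2/(16\pi p_0|\Lambda|^2)\}$.

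Replacing $G_\pm$ by $G^{(N)}_\pm$ changes ${\cal T}(\eta)$ by at most
$|\Lambda|(2\varepsilon'+\varepsilon'^2)$, where
$\varepsilon'=\|\Gamma\|\varepsilon/W$. This is at most $\delta/2$ for
$\varepsilon=\min\{1,\;\delta W/(6|\Lambda|\,\|\Gamma\|)\}$. With these values
of $\eta$ and $\varepsilon$, (\ref{m}) gives (\ref{cond}).

\section*{Appendix}

The positivity of sections of the Poisson kernel is due to Schur and Szeg\H{o}
\cite{Schur}. We verify the case (\ref{K}) directly. Let $\varrho=1/r$ and
$\zeta=\varrho e^{i\varphi}$. Summation of the geometric series gives
$K={\rm Re}\,[(1+\zeta-2\zeta^N)/(1-\zeta)]$. Hence
\begin{equation}\label{pos}
|1-\zeta|^2K(\varphi)=1-\varrho^2-2\,{\rm Re}\big[\zeta^N(1-\bar\zeta)\big]
\ge(1+\varrho)(1-\varrho-2\varrho^N)\;.
\end{equation}
For $N\ge2$ we have $\varrho^N=1/(2N)\le1/4\le(1-1/N)^N$. Therefore
$1-\varrho\ge1/N=2\varrho^N$, and $K\ge0$.

\end{document}
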